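# Fully discrete travelling waves as a regular perturbation: a short proof of the Schouten-Straatman–Hupkes theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schouten-Straatman and Hupkes proved that travelling waves of FitzHugh–Nagumo type lattice systems with infinite-range interactions persist under the six BDF time discretisations. Their proof treats the scheme as a singular perturbation. We show that the scheme is exactly equivalent to a regular perturbation of the continuous-time wave equation on one fixed Sobolev space. The full theorem then follows from a single application of the contraction principle.

## 1. The theorem

### Setting

Consider the lattice system
$$\dot U_j=\tau\sum_{m>0}\alpha_m(U_{j+m}+U_{j-m}-2U_j)+G(U_j;r),\qquad U_j\in\mathbb R^d,$$
and write
$$(\Delta f)(x)=\tau\sum_{m>0}\alpha_m\,[f(x+m)+f(x-m)-2f(x)].$$
Fix $r_0\in(0,1)$ and integers $q\ge1$ and $1\le k\le 6$. We assume the following.

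**(H1)** $\tau>0$, the $\alpha_m$ are real diagonal matrices, $\sum m|\alpha_m|<\infty$, and $\sum\alpha_m(1-\cos mz)\ge0$ for all $z\in\mathbb R$.

**(H2)** $G:\mathbb R^d\times(0,1)\to\mathbb R^d$ is $C^2$, and there are $P^\pm\in\mathbb R^d$ with $G(P^\pm;r)=0$ for all $r$.

**(H3)** There is a positive definite diagonal matrix $W$ with $Wy\cdot G_u(P^\pm;r_0)y<0$ for all $y\in\mathbb R^d\setminus\{0\}$.

**(H4)** There are $c_0\neq0$ and $u_0\in C^1(\mathbb R;\mathbb R^d)$ with $c_0u_0'=\Delta u_0+G(u_0;r_0)$ and $u_0(\pm\infty)=P^\pm$.

Put $\phi=u_0'$, $B=G_u(u_0;r_0)$ and $L_0=c_0\partial_x-\Delta-B:H^1\to L^2$.

**(H5)** We have $\phi\in H^1$ and $\ker L_0=\operatorname{span}\phi$. Also $(\operatorname{Ran}L_0)^\perp=\operatorname{span}\psi$, where $\psi\in H^1$ and $\langle\psi,\phi\rangle=1$. For integers $0<n<q$, the complexified operator $L_0+2\pi i c_0n/q$ is bijective.

These conditions follow from the hypotheses of [SH]:

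- (HS1) implies (H1).
- (HS2) and (HW1) are (H2) and (H4).
- (HS3)(a) gives (H3) with $W=I$. Under (HS3)(b), the diagonal blocks of $-G_u(P^\pm;r_0)$ are positive definite and $G^{[1,2]}=-\Gamma (G^{[2,1]})^T$. The cross terms in (H3) then cancel for $W=\operatorname{diag}(I,\Gamma I)$.
- (HW2) implies (H5) for every $q$. It contains the statements about $\phi$ and $\psi$, and it says that the spectrum of $L_0$ on the imaginary axis is $2\pi ic_0\mathbb Z$.

Let $M=p/q\ge1$ with $\gcd(p,q)=1$, and set
$$h=1/M,\qquad \Lambda=p^{-1}\mathbb Z,\qquad \|V\|_\Lambda^2=p^{-1}\sum_{\xi\in\Lambda}|V(\xi)|^2 .$$
Let $Sf=f(\cdot-h)$ and $\nabla=(1-S)/h$. The BDF derivative of order $k$, whose coefficients are listed in [SH, Table 1], is
$$D=\frac1h\sum_{l=1}^k\frac{(1-S)^l}{l}=Q(S)\nabla,\qquad Q(z)=\sum_{l=1}^k\frac{(1-z)^{l-1}}{l}.$$
We use only two classical properties of this polynomial:
$$Q(1)=1,\qquad Q(z)\ne0\ \text{ for }|z|=1. \tag{1}$$
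The second is checked in the appendix. A fully discrete wave with speed $c$ and $c\,\Delta t=h$ is a solution of
$$c\,DU=\Delta U+G(U;r)\quad\text{on }\Lambda. \tag{2}$$

**Theorem.** *Assume (H1)–(H5). There are $M_*\ge1$ and $\delta_r,C>0$ such that, for every $M=p/q\ge M_*$ with $\gcd(p,q)=1$, there is a continuous map*
$$(c_M,U_M):\mathbb R\times[r_0-\delta_r,r_0+\delta_r]\to\mathbb R\times\ell^\infty(\Lambda;\mathbb R^d)$$
*with the following properties.*

*(i) The pair $(c,U)=(c_M,U_M)(\theta,r)$ solves (2), and $U(\pm\infty)=P^\pm$.*

*(ii) It satisfies*
$$\sum_{\xi\in\Lambda}\psi(\xi+\theta)\cdot\big(U(\xi)-u_0(\xi+\theta)\big)=0. \tag{3}$$

*(iii) $c_M(\theta+p^{-1},r)=c_M(\theta,r)$ and $U_M(\theta+p^{-1},r)(\xi)=U_M(\theta,r)(\xi+p^{-1})$.*

*(iv) $|c-c_0|+\sup_{\xi\in\Lambda}|U(\xi)-u_0(\xi+\theta)|\le C(M^{-1}+|r-r_0|)$.*

*Moreover, there is $0<\delta\le\min\{\delta_r,1/M_*\}$ for which the following holds.*

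*(v) Let $M>1/\delta$ and $|r-r_0|<\delta$. Suppose that $(c,U)\in\mathbb R\times\ell^\infty(\Lambda;\mathbb R^d)$ solves (2), and that for some $\theta\in\mathbb R$ the sequence $V=U-u_0(\cdot+\theta)$ satisfies*
$$\|V\|_\Lambda^2+\|DV\|_\Lambda^2<\delta^2 .$$
*Then $(c,U)=(c_M,U_M)(\tilde\theta,r)$ for some $\tilde\theta\in\mathbb R$.*

Parts (i)–(iii) and (v) are the full conclusion of [SH, Theorem 2.1].

### Previous work

Chow, Mallet-Paret and Shen [CMS] obtained fully discrete waves for the Nagumo lattice equation using return maps. Hupkes and Van Vleck [HV] proved a theorem of the above form for BDF schemes, with finite-range coupling and a comparison principle for the lattice equation. Schouten-Straatman and Hupkes [SH] removed both restrictions. I know of no other proof in that generality.

Both [HV] and [SH] use the spectral convergence method of Bates, Chen and Chmaj [BCC]. The proof in [SH] has five stages:

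1. It develops Fredholm theory for a limiting operator, using a spectral flow theorem (§4).
2. It bounds the shifted discrete linearisation and its adjoint from below, using weak limits of minimising sequences and discrete energy estimates (§§5.1–5.2 and the appendix).
3. It proves exponentially weighted resolvent estimates for $L_0$ (§5.3).
4. It removes the spectral shift to obtain a quasi-inverse, following [HV, §3.3].
5. It solves the nonlinear problem, following [HV, §4.1].

### What is new

The contribution is the proof. To see the idea, take $q=k=1$ and let $w$ be the piecewise linear interpolant of $U$. Then (2) says exactly that
$$cw'=\Pi\,[\Delta w+G(w;r)],$$
where $\Pi$ replaces a function on each grid cell by its value at the right endpoint. Conversely, for $c\ne 0$ every solution $w\in u_0+H^1$ of this equation is automatically piecewise linear, because its derivative is a step function. We may therefore solve it in all of $u_0+H^1$. There it is a regular perturbation of the wave equation, since $\|\Pi-1\|_{H^1\to L^2}\le h$.

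For general $k$ we replace $\Pi$ by $Q(S)^{-1}\Pi$. For general $q$ we use $q$ copies of the real line.

The discrete linearisation is never analysed, so stages 2–4 disappear, and no exponential decay is needed. Stage 1 reduces to Lemmas 1(b) and 2 below. No result of [SH], [HV] or [BCC] is used. As by-products, we replace the exponential summability of the $\alpha_m$ in [SH] by a finite first moment, and we cover other multistep schemes (§5).

Several ingredients have precedents. Writing a difference scheme as a differential equation with piecewise constant argument is classical; see, for example, Győri [G]. Inverse Fourier multipliers have been used to regularise other singular perturbations of fronts, for example in [AG]. The use of $q$ interpolants comes from [HV]. The discrete Fourier transform in Lemma 2 comes from [SH, §4], and the energy estimate in Lemma 1 is a continuous version of those in [SH, §5.2].

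Throughout, $C$ denotes constants that depend only on the data in (H1)–(H5) and on $k$ and $q$.

## 2. The continuous problem

Nothing in this section involves the time step.

**Lemma 1.** *(a) The function $\rho=\operatorname{dist}(u_0,\{P^-,P^+\})$ lies in $L^2(\mathbb R)$.*

*(b) $\operatorname{Ran}L_0=\psi^\perp$.*

*Proof.* (a) Since $\|u_0(\cdot\pm m)-u_0\|_{L^2}\le m\|\phi\|_{L^2}$, (H1) gives $\Delta u_0\in L^2$. Hence $G(u_0;r_0)=c_0\phi-\Delta u_0\in L^2$. By (H3) the matrices $G_u(P^\pm;r_0)$ are invertible, so $\rho(x)\le C|G(u_0(x);r_0)|$ for large $|x|$.

(b) By (H5) it suffices to show that the range is closed. For real $v\in H^1$ we have $\langle v',Wv\rangle=0$. By (H1) and Plancherel's theorem, $\langle-\Delta v,Wv\rangle\ge0$. So (H3) gives $a,b>0$ with
$$\langle L_0v,Wv\rangle\ge a\|v\|_{L^2}^2-C\|v\|_{L^2(-b,b)}^2 .$$
Together with $c_0v'=L_0v+(\Delta+B)v$, this yields
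$$\|v\|_{H^1}\le C\big(\|L_0v\|_{L^2}+\|v\|_{L^2(-b,b)}\big).$$
If the range were not closed, there would be $v_n\perp\phi$ with $\|v_n\|_{H^1}=1$ and $L_0v_n\to0$. A subsequence converges in $L^2(-b,b)$ by Rellich's theorem, and hence in $H^1$ by the last estimate. Its limit is a nonzero element of $\ker L_0$ orthogonal to $\phi$, contradicting (H5). ∎

We now work with tuples $f=(f_j)_{j\in\mathbb Z/q\mathbb Z}$ of functions on $\mathbb R$. Let
$$H=L^2(\mathbb R;\mathbb R^d)^q,\qquad \langle f,g\rangle=\frac1q\sum_j\int f_j\cdot g_j\,dx,\qquad \|f\|^2=\langle f,f\rangle,$$
and let $X=H^1(\mathbb R;\mathbb R^d)^q$ with $\|f\|_X^2=\|f\|^2+\|f'\|^2$. Elements of $X$ are uniformly continuous, vanish at $\pm\infty$, and satisfy $\|f\|_\infty\le C\|f\|_X$.

A single function, such as $u_0$, $\phi$ or $\psi$, is identified with the tuple whose entries all equal it. We extend $\Delta$ to tuples by
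$$(\Delta f)_j(x)=\tau\sum_{m>0}\alpha_m\,[f_{j+m}(x+m)+f_{j-m}(x-m)-2f_j(x)].$$
This operator is bounded on $H$ and on $X$. The operations $\partial_x$, $S$, $B$ and $G$ act entrywise.

**Lemma 2.** *The operator*
$$A:X\times\mathbb R\to H\times\mathbb R,\qquad A(v,\gamma)=\big(c_0v'-(\Delta+B)v+\gamma\phi,\ \langle\psi,v\rangle\big)$$
*has a bounded inverse.*

*Proof.* By the open mapping theorem, it suffices to show that the complexification of $A$ is bijective. By the discrete Fourier transform in $j$, each tuple has a unique expansion
$$v_j(x)=\sum_{n=0}^{q-1}e^{2\pi in(x-j)/q}\,\hat v_n(x).$$
It lies in $H$ (or $X$) exactly when all $\hat v_n$ lie in $L^2$ (or $H^1$). The exponentials are invariant under $(j,x)\mapsto(j+1,x+1)$. So $A(v,\gamma)=(f,\beta)$ splits into
$$(L_0+2\pi ic_0n/q)\,\hat v_n=\hat f_n\qquad(0<n<q)$$
and
$$L_0\hat v_0+\gamma\phi=\hat f_0,\qquad \int\psi\cdot\hat v_0\,dx=\beta .$$
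The equations with $n\neq0$ are uniquely solvable by (H5). By Lemma 1(b), the equation for $\hat v_0$ is solvable exactly when $\gamma=\int\psi\cdot\hat f_0\,dx$. It determines $\hat v_0$ up to a multiple of $\phi$, and the last condition fixes that multiple. ∎

Fix a compact interval $I\subset(0,1)$ with $r_0$ in its interior, and put
$$N(v,r)=\Delta(u_0+v)+G(u_0+v;r).$$
Thus $N(0,r_0)=c_0\phi\in X$.

**Lemma 3.** *For $\|v\|_X,\|\tilde v\|_X\le1$ and $r,\tilde r\in I$,*
$$\|N(v,r)-N(\tilde v,\tilde r)\|_X\le C\big(\|v-\tilde v\|_X+|r-\tilde r|\big), \tag{4}$$
$$\|N(v,r)-N(\tilde v,r)-(\Delta+B)(v-\tilde v)\|\le C\big(\|v\|_X+\|\tilde v\|_X+|r-r_0|\big)\|v-\tilde v\|. \tag{5}$$
*In particular, $N(v,r)\in X$ and $\|N(v,r)\|_X\le C$.*

*Proof.* The values of $w=u_0+v$ and $\tilde w=u_0+\tilde v$ lie in a fixed ball. On the product of this ball with $I$, the functions $G$, $G_u$ and $G_r$ are Lipschitz. Also $G_r(P^\pm;\cdot)=0$. Hence, pointwise,
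$$|G(w;r)-G(\tilde w;\tilde r)|\le C|v-\tilde v|+C|r-\tilde r|(\rho+|v|),$$
$$|G_u(w;r)w'-G_u(\tilde w;\tilde r)\tilde w'|\le C|v'-\tilde v'|+C\big(\|v-\tilde v\|_\infty+|r-\tilde r|\big)|w'|.$$
Taking $L^2$ norms and using Lemma 1(a) gives (4). The function on the left of (5) equals
$$\int_0^1\big[G_u(tw+(1-t)\tilde w;r)-G_u(u_0;r_0)\big](v-\tilde v)\,dt,$$
which gives (5). ∎

## 3. The scheme as a differential equation

Since $\gcd(p,q)=1$, the grid $\Lambda$ is the disjoint union of the $q$ cosets $j+h\mathbb Z$, $j\in\mathbb Z/q\mathbb Z$. Given $\theta\in\mathbb R$, call the points $y\in\theta+j+h\mathbb Z$ the *nodes* of the $j$th line, and the intervals $(y-h,y]$ its *cells*. For a tuple $f$ of continuous functions and a sequence $U$ on $\Lambda$, define three operations.

- **Restriction:** $(R_\theta f)(\xi)=f_j(\theta+\xi)$ for $\xi\in j+h\mathbb Z$.
- **Interpolation:** $E_\theta U$ is the continuous tuple that is affine on each cell and has $R_\theta E_\theta U=U$.
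- **Freezing:** $(\Pi_\theta f)_j=f_j(y)$ on each cell $(y-h,y]$ of the $j$th line.

Directly from the definitions, $R_\theta$ commutes with $S$, $\Delta$ and $G$, and $\Pi_\theta$ commutes with $S$. Since $h/q=1/p$,
$$\langle\Pi_\theta f,\Pi_\theta g\rangle=p^{-1}\sum_{\xi\in\Lambda}(R_\theta f)(\xi)\cdot(R_\theta g)(\xi). \tag{6}$$
If $f$ is affine on each cell, then $f'=\Pi_\theta\nabla f$, and therefore
$$Q(S)f'=\Pi_\theta Df. \tag{7}$$

By (1) and Plancherel's theorem, $Q(S)$ is invertible on $H$, with $\|Q(S)^{-1}\|\le1/\min_{|z|=1}|Q(z)|$ for every $h$. Define
$$J_\theta=Q(S)^{-1}\Pi_\theta,\qquad \lambda_\theta(f)=\langle\Pi_\theta\psi,\Pi_\theta f\rangle .$$

**Lemma 4.** *For $f\in X$,*
$$\|J_\theta f-f\|+|\lambda_\theta(f)-\langle\psi,f\rangle|\le Ch\|f\|_X. \tag{8}$$
*Both $J_\theta f\in H$ and $\lambda_\theta(f)$ depend continuously on $(\theta,f)\in\mathbb R\times X$.*

*Proof.* On a cell we have $|f_j(y)-f_j(x)|^2\le h\int_{y-h}^y|f_j'|^2$. Integrating and summing gives $\|\Pi_\theta f-f\|\le h\|f'\|$. Applied to $f$ and to $\psi$, this gives the bound for $\lambda_\theta$.

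Next, $\|f-Sf\|\le h\|f'\|$, and $1-z$ divides $1-Q(z)$. Hence $\|f-Q(S)f\|\le Ch\|f'\|$. The bound for $J_\theta$ follows from
$$J_\theta f-f=Q(S)^{-1}\big[(\Pi_\theta f-f)+(f-Q(S)f)\big].$$

Finally, $\Pi_\theta$ is the bounded operator $\Pi_0:X\to H$ conjugated by translation by $\theta$. Translations form a strongly continuous group of isometries on $X$ and on $H$, which gives the continuity. ∎

The key point is that (2) is equivalent to the equation
$$c\,(\phi+v')=J_\theta N(v,r). \tag{9}$$

**Lemma 5.** *Let $\|v\|_X\le1$, $r\in I$ and $c\in\mathbb R$. Put $w=u_0+v$ and $U=R_\theta w$.*

*(a) If (9) holds and $c\ne0$, then $w=E_\theta U$.*

*(b) If $w=E_\theta U$, then (9) is equivalent to (2).*

*Proof.* (a) The elements of $H$ that are constant on each cell form a closed subspace. The unitary operator $S$ maps this subspace onto itself. The orthogonal projection onto it therefore commutes with $S$, and hence with $Q(S)^{-1}$. So $J_\theta$ takes values in this subspace, and (9) shows that $w'$ is constant on each cell.

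(b) Apply the invertible operator $Q(S)$ to (9). By (7), the result is
$$\Pi_\theta\big[c\,Dw-\Delta w-G(w;r)\big]=0 .$$
This says that the bracket vanishes at every node, which is (2). ∎

## 4. Proof of the theorem

### Existence: (i), (ii) and (iv)

Write $c=c_0+\gamma$ and $z=(v,\gamma)$, with $\|z\|=\|v\|_X+|\gamma|$. By (6), condition (3) for $U=R_\theta(u_0+v)$ reads $\lambda_\theta(v)=0$. This condition and (9) together take the form $Az=K_{\theta,r}(z)$, where
$$K_{\theta,r}(z)=\Big(\big[N(v,r)-c_0\phi-(\Delta+B)v\big]+(J_\theta-1)N(v,r)-\gamma v',\ \ \langle\psi,v\rangle-\lambda_\theta(v)\Big).$$

Put $T=A^{-1}K_{\theta,r}$ and $\eta=h+|r-r_0|$. We estimate the square bracket by (4) and (5), the next term by (4) and (8), and the last component by (8). The term $\gamma v'$ is bilinear. This gives a constant $C_1\ge1$ such that, for $r\in I$ and on any ball $\|z\|\le\varepsilon\le1$,
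$$\|T(0)\|\le C_1\eta,\qquad \operatorname{Lip}T\le C_1(\varepsilon+\eta).$$

Fix $\varepsilon=\min\{1/(4C_1),|c_0|/2\}$. Choose $M_*$ and $\delta_r$ so that
$$M_*^{-1}+\delta_r\le\varepsilon/(2C_1),\qquad [r_0-\delta_r,r_0+\delta_r]\subset I .$$
For $M\ge M_*$ and $|r-r_0|\le\delta_r$, we then have $\|T(0)\|\le\varepsilon/2$ and $\operatorname{Lip}T\le1/2$. So $T$ maps the ball into itself and has exactly one fixed point $z(\theta,r)$ there. It satisfies $\|z(\theta,r)\|\le2C_1\eta$.

Since $c\ne0$ throughout the ball, Lemma 5 translates this into the following statement.

> **(★)** For each such $M$, $r$ and each $\theta$, exactly one pair $(c,U)$ satisfies (2), (3) and $\|E_\theta U-u_0\|_X+|c-c_0|\le\varepsilon$.

Call this pair $(c_M,U_M)(\theta,r)$. It equals $(c_0+\gamma,\,R_\theta(u_0+v))$, where $(v,\gamma)=z(\theta,r)$. Since $v$ vanishes at $\pm\infty$ and $\|v\|_\infty+|\gamma|\le C\eta$, parts (i), (ii) and (iv) hold.

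### Continuity

By (4) and Lemma 4, $K_{\theta,r}(z)$ is continuous in $(\theta,r)$ for each $z$. The contraction constant is uniform, so the fixed point $z(\theta,r)$ is continuous in $X\times\mathbb R$. The map $(\theta,v)\mapsto R_\theta(u_0+v)$ is continuous into $\ell^\infty$, because $u_0+v$ is uniformly continuous and $\|v\|_\infty\le C\|v\|_X$. Hence $c_M$ and $U_M$ are continuous.

### Periodicity: (iii)

Replace $(\theta,U)$ by $(\theta+p^{-1},U(\cdot+p^{-1}))$. This preserves (2) and (3). It changes $E_\theta U$ only by a cyclic permutation of its $q$ entries, so it also preserves $\|E_\theta U-u_0\|_X$. Thus (iii) follows from (★).

### Uniqueness: (v)

Let $0<\delta\le\min\{\delta_r,1/M_*\}$ be small, and let $c,U,\theta,V$ be as in (v). In particular $h<\delta$. We verify the conditions of (★) at a nearby phase. All constants are independent of $\delta$ and $M$.

*The profile.* Write $E_\theta U-u_0=f+e$, where
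$$f=E_\theta V,\qquad e=E_\theta R_\theta u_0-u_0 .$$
Since $V\in\ell^2$, we have $f\in X$. Convexity of $|\cdot|^2$ gives $\|f\|\le\|V\|_\Lambda$, and (7) and (6) give $\|f'\|\le C\|DV\|_\Lambda$.

On each cell, $e$ vanishes at both ends, $e'$ has mean zero, and $e''=-\phi'$. Poincaré's inequality gives $\|e\|\le h\|e'\|$ and $\|e'\|\le h\|\phi'\|$. Altogether,
$$\|E_\theta U-u_0\|_X\le C\delta .$$

*The phase.* For $|s|\le\sqrt\delta$ put $v_s=E_{\theta+s}U-u_0$. Since $E_{\theta+s}U=(E_\theta U)(\cdot-s)$,
$$v_s=v_0(\cdot-s)-\int_0^s\phi(\cdot-t)\,dt .$$
As $\phi\in H^1$, the map $s\mapsto v_s$ is continuous in $X$, and
$$\|v_s\|_X\le C\sqrt\delta,\qquad \|v_s+s\phi\|\le C\delta .$$
By Lemma 4 and $\langle\psi,\phi\rangle=1$, the function $g(s)=\lambda_{\theta+s}(v_s)$ is continuous and satisfies $|g(s)+s|\le C\delta$. For small $\delta$ it has opposite signs at $\pm\sqrt\delta$, so it has a zero $s$. Then (3) holds at the phase $\tilde\theta=\theta+s$.

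*The speed.* For small $\delta$ we have $\|v_s\|_X\le1$, so Lemma 5(b) gives $c(\phi+v_s')=J_{\tilde\theta}N(v_s,r)$. By (4) and (8),
$$|c-c_0|\,\|\phi+v_s'\|=\big\|J_{\tilde\theta}N(v_s,r)-N(0,r_0)-c_0v_s'\big\|\le C\sqrt\delta .$$
Also $\|\phi+v_s'\|\ge\frac12\|\phi\|>0$ for small $\delta$. Hence
$$\|v_s\|_X+|c-c_0|\le C\sqrt\delta\le\varepsilon$$
once $\delta$ is small enough. By (★), $(c,U)=(c_M,U_M)(\tilde\theta,r)$. This completes the proof. ∎

## 5. Other multistep schemes

Let $Q$ be any real polynomial satisfying (1), let $D=Q(S)\nabla$, and let $\Sigma$ be a real polynomial with $\Sigma(1)=1$. The theorem remains true when (2) is replaced by
$$c\,DU=\Sigma(S)\,[\Delta U+G(U;r)].$$

To see this, take $J_\theta=Q(S)^{-1}\Sigma(S)\Pi_\theta$. Then
$$J_\theta-1=Q(S)^{-1}\big[\Sigma(S)(\Pi_\theta-1)+(\Sigma-Q)(S)\big],$$
and $1-z$ divides $\Sigma-Q$, so Lemma 4 holds. Lemma 5 holds because $\Sigma(S)$ commutes with $\Pi_\theta$ and $R_\theta$. Section 4 is unchanged.

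The case $Q=1$ includes forward Euler, Crank–Nicolson and all Adams methods. As in [SH], the constants depend on $q$, and no claim is made for irrational $M$.

## Appendix: verification of (1)

The absence of zeros on the unit circle is part of the classical strong stability of the BDF methods of order at most six. Here is a direct check.

The points $z\neq1$ of the unit circle are $z=(\omega-1)/(\omega+1)$ with $\omega\in i\mathbb R$. The polynomials $f_k(\omega)=(1+\omega)^{k-1}Q(z)$ satisfy $f_1=1$ and $f_k=(1+\omega)f_{k-1}+2^{k-1}/k$. Thus
$$\begin{aligned}
f_2&=\omega+2,\\
f_3&=\omega^2+3\omega+\tfrac{10}3,\\
f_4&=\omega^3+4\omega^2+\tfrac{19}3\omega+\tfrac{16}3,\\
f_5&=\omega^4+5\omega^3+\tfrac{31}3\omega^2+\tfrac{35}3\omega+\tfrac{128}{15},\\
f_6&=\omega^5+6\omega^4+\tfrac{46}3\omega^3+22\omega^2+\tfrac{101}5\omega+\tfrac{208}{15}.
\end{aligned}$$
None vanishes at $0$. At a root $\omega=it$ with real $t\ne0$, the even and odd parts would both vanish. Put $s=t^2$.

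- For $k=2,3$, the odd part is nonzero.
- For $k=4$, the odd part forces $s=19/3$, where the even part is $-20$.
- For $k=5$, the odd part forces $s=7/3$, where the even part is $-152/15$.
- For $k=6$, we would have $s^2-\frac{46}3s+\frac{101}5=0$ and $6s^2-22s+\frac{208}{15}=0$. Eliminating $s^2$ gives $s=23/15$, where the first expression is $-24/25$.

## References

[AG] M. Avery and L. Garénaux, *Spectral stability of the critical front in the extended Fisher-KPP equation*, arXiv:2009.01506.

[BCC] P. W. Bates, X. Chen and A. Chmaj, *Traveling waves of bistable dynamics on a lattice*, SIAM J. Math. Anal. 35 (2003), 520–546.

[CMS] S.-N. Chow, J. Mallet-Paret and W. Shen, *Traveling waves in lattice dynamical systems*, J. Differential Equations 149 (1998), 248–291.

[G] I. Győri, *On approximation of the solutions of delay differential equations by using piecewise constant arguments*, Internat. J. Math. Math. Sci. 14 (1991), 111–126.

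[HV] H. J. Hupkes and E. S. Van Vleck, *Travelling waves for complete discretizations of reaction diffusion systems*, J. Dynam. Differential Equations 28 (2016), 955–1006.

[SH] W. M. Schouten-Straatman and H. J. Hupkes, *Travelling wave solutions for fully discrete FitzHugh-Nagumo type equations with infinite-range interactions*, arXiv:2010.11789 (2020).
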